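# Nonlinear response estimates with a signal-to-noise ratio uniform in forcing and time

Claude

*Autonomous unpublished manuscript*

## Abstract

The transient time correlation function (TTCF) method estimates the response to a forcing of strength $\varepsilon$ without bias. Its signal-to-noise ratio (SNR) survives the limit $\varepsilon\to0$ but decays as $t^{-1/2}$ in time, and the method requires the invariant density. We remove both limitations by reweighting a forced trajectory so that each instant serves as a new time origin. The resulting estimator is exactly unbiased at finite forcing. With trajectories of length $2t$ its variance is $O(\varepsilon^2)$, uniformly in $t$ and $\varepsilon$, against order $\varepsilon^2t$ for TTCF. With length $t$ a factor $1+\log\min(t,\varepsilon^{-2})$ appears. A Cramér–Rao bound for mixing Markov chains shows that both orders are optimal among unbiased estimators built from the same records. For dissipative elliptic diffusions, including the stochastic Lorenz 96 model, the weights can be computed without the invariant density.

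## 1 Introduction

The response of a stochastic system to a weak forcing is a small difference between fluctuating averages. A direct average over $N$ trajectories has variance of order $1/N$, while the signal is of order $\varepsilon$.

The TTCF method [2] replaces this average by an integrated correlation between the observable and a dissipation function $\Omega$, evaluated at the initial time. Santos Gutiérrez, Lucarini, Moroney and Zagli [1] analysed it for diffusions and Markov chains far from equilibrium. They found an SNR of order one for weak forcing, which decreases as $t^{-1/2}$. The underlying linear growth of the variance is also discussed in [3]; see [4] for a review. In addition, $\Omega$ depends on the invariant density. For the Lorenz 96 model it has to be fitted [1], and exactness is then lost.

Other approaches solve parts of the problem.

- Centred likelihood ratio estimators have bounded variance at long times [5, 6, 7]. They target the steady-state linear response and are only asymptotically unbiased.
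- Methods that simulate coupled copies also estimate derivatives with respect to the forcing [3, 8, 9].
- For finite differences divided by $\varepsilon$, synchronous coupling gives bounded variance under global contractivity. With contractivity only at infinity, the bound for sticky coupling is of order $\varepsilon^{-1}$ [10].
- Importance weighting over sliding windows treats finite changes of the dynamics, at the price of a truncation bias [11].

Here we construct an estimator of the full nonlinear transient response that is exactly unbiased and has variance $O(\varepsilon^2)$ at all times (Theorem 1). It uses neither coupling nor a mixing time as input. We also prove a matching lower bound (Theorem 2). To our knowledge, neither result was previously available.

Several ingredients are known. Multiple time origins are customary in Green–Kubo calculations, where stationarity makes them equivalent. The weights that replace stationarity here come from Girsanov's theorem or from the escorted Jarzynski identity [12]. Whole nonequilibrium orbits were reweighted in [13] to compute equilibrium quantities. The first part of our estimator is a finite-forcing analogue of those in [5, 6, 7]. The upper bound uses martingale projections [14], and hidden-state lower bounds for a related problem appear in [11].

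Section 2 derives the response relation. Section 3 introduces the estimator and states the bounds, Section 4 treats two models from [1], and Section 5 concludes. Appendices A and B prove the upper and lower bounds, and Appendix C verifies the hypotheses for Markov chains and diffusions.

## 2 Derivation of a multiple-origin fluctuation-response relation

Consider the diffusion

$$
dX_s=[F(X_s)+\varepsilon G(X_s)]\,ds+\Sigma(X_s)\,dW_s,\qquad X_0\sim\rho_0, \tag{1}
$$

where $\rho_0$ is invariant for $\varepsilon=0$. Let $P_s$ be the forced semigroup and $\Omega=-\nabla\cdot(G\rho_0)/\rho_0$. Writing $\rho_0(f)=\int f\rho_0$, the TTCF relation is

$$
\rho_0(P_sf)-\rho_0(f)=\varepsilon\int_0^s\rho_0(\Omega P_uf)\,du. \tag{2}
$$

We take the sampling interval as the unit of time and put $P=P_1$. Let $\mathcal F_j$ be the history up to time $j$, including the noise. For an observable $\Psi$, set

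$$
m(k)=\mathbb E[\Psi(X_k)],\qquad \mathcal R(t)=m(t)-m(0),
$$

so that $m(0)=\langle\Psi\rangle_0$ is the unperturbed average and $\mathcal R$ is the response. Everything below applies equally to a finite Markov chain with forced transition matrix $P$. In that case $\Omega$ is defined by $\rho_0P=(1+\varepsilon\Omega)\rho_0$, as in [1].

Call positive, adapted random variables $w_j$, with $w_0=1$, *restoring weights* if

$$
\mathbb E[w_jf(X_j)]=\rho_0(f)\quad\text{for all bounded measurable }f\text{ and all }j\ge0. \tag{3}
$$

Under such weights the forced system at time $j$ has the unperturbed distribution. We use three choices, justified in Appendix C:

$$
w_j=\prod_{i=1}^j\frac1{1+\varepsilon\Omega(X_i)}\qquad\text{for Markov chains}, \tag{4a}
$$

$$
w_j=\exp\Big(-\varepsilon\int_0^jh(X_s)\cdot dW_s-\frac{\varepsilon^2}2\int_0^j|h(X_s)|^2ds\Big),\qquad h=\Sigma^{-1}G, \tag{4b}
$$

$$
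w_j=\exp\Big(-\varepsilon\int_0^j\Omega(X_s)\,ds\Big). \tag{4c}
$$

The weight (4b) does not involve $\rho_0$. The weights (4a) and (4c) need only $\Omega$ along the trajectory.

By (3) and the Markov property, $\mathbb E[w_j\Psi(X_{j+k})]=\rho_0(P^k\Psi)=m(k)$. Introducing $d_j=w_{j-1}-w_j$, we obtain

$$
\boxed{\;m(k+1)-m(k)=\mathbb E[d_j\Psi(X_{j+k})]\quad\text{for every }j\ge1,\ k\ge0.\;} \tag{5}
$$

For (4a) one has $d_j=\varepsilon w_j\Omega(X_j)$. Thus (5) is the TTCF increment started at time $j$, and it remains exact although the trajectory is not stationary.

## 3 SNR for response estimators: one time origin vs many

Suppose that each trajectory is recorded up to an integer time $T\ge t\ge1$, and let $0<\varepsilon\le1$. Define

$$
n=\min(t,\lfloor\varepsilon^{-2}\rfloor),\qquad D=\min(T-t,n),\qquad \beta_u=\frac{1-u/n}{D+u}.
$$

Fix a constant $c$ and write $\psi_r=\Psi(X_r)-c$. From one trajectory form

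$$
Z=\frac1n\sum_{r=1}^n\big(\psi_{t-n+r}-w_r\psi_r\big)+\sum_{u=1}^{n-1}\beta_u\sum_{j=1}^{D+u}d_j\,\psi_{t-u+j}. \tag{6}
$$

The estimator $Z_t$ is the average of $Z$ over $N$ independent trajectories. It uses no data after time $t+D\le T$. It also uses no weight after time $2\varepsilon^{-2}$, which prevents the weights from degenerating when $t$ is large.

**Unbiasedness.** The first sum in (6) has mean $n^{-1}\sum_{v=0}^{n-1}m(t-v)-m(0)$. By (5) and $\mathbb E d_j=0$, the second has mean

$$
\sum_{u=1}^{n-1}\Big(1-\frac un\Big)\big(m(t-u+1)-m(t-u)\big)=m(t)-\frac1n\sum_{v=0}^{n-1}m(t-v).
$$

Hence $\mathbb E Z_t=\mathcal R(t)$ for every $c$. No mixing assumption or expansion in $\varepsilon$ has been used.

### 3.1 A bound uniform in forcing and time

Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. We make two hypotheses.

**(H1)** There are $\mu\in\mathbb R$ and numbers $\theta_k$ with $\|P^k\Psi(X_j)-\mu\|_4\le\theta_k$ for all $j,k\ge0$, and $\Theta=\sum_{k\ge0}(k+1)\theta_k<\infty$.

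**(H2)** There is $K\ge1$ with $\|w_j-w_i\|_4\le K\varepsilon\sqrt{j-i}$ for $0\le i\le j\le2\varepsilon^{-2}$.

The first concerns a single observable and allows polynomial mixing. The variance is governed by the harmonic sum

$$
\Lambda=\sum_{u=1}^n\frac1{D+u}.
$$

Always $\Lambda\ge1/2$. Moreover $\Lambda\le\log2$ if $T\ge t+n$, and $\log(n+1)\le\Lambda\le1+\log n$ if $T=t$.

**Theorem 1.** *For restoring weights satisfying (H1) and (H2), $Z_t$ is unbiased and*

$$
\sqrt{N\operatorname{Var}Z_t}\le40K^2\Theta\,\varepsilon\sqrt\Lambda+3K\varepsilon\sqrt n\,|c-\langle\Psi\rangle_0|. \tag{7}
$$

*In particular, for $c=\langle\Psi\rangle_0$ and $T=2t$,*

$$
\operatorname{SNR}[Z_t]:=\frac{|\mathbb E Z_t|}{\sqrt{\operatorname{Var}Z_t}}\ge\frac{\sqrt N}{40K^2\Theta}\,\frac{|\mathcal R(t)|}{\varepsilon}\qquad\text{for all }t\ge1.
$$

The proof is in Appendix A. The SNR is therefore bounded below wherever the response per unit forcing is.

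In [1], $\langle\Psi\rangle_0$ is taken as known. Here that is unnecessary. Let $c$ be the average of $\Psi$ over times $1,\dots,n$ along one additional, independent forced trajectory. Then $Z_t$ remains unbiased and $\sqrt{N\operatorname{Var}Z_t}\le62K^2\Theta\varepsilon\sqrt\Lambda$.

The hypotheses hold uniformly in the forcing for the following systems.

**Proposition 1.** *In each case below the weights are restoring, and (H1) and (H2) hold with $K$ and $\Theta$ independent of $\varepsilon$.*

*(a) Weights (4a), for a finite chain whose forced transition matrix has Dobrushin coefficient at most $\lambda<1$, with $|\Omega|\le1$ and $\varepsilon\le1/2$. The constants depend only on $\lambda$ and $\max|\Psi|$.*

*(b) Weights (4b), for $\varepsilon\le1$. Here $F,G,\Sigma$ are smooth, $G,\Sigma,\Sigma^{-1}$ are bounded, $x\cdot F(x)\le a_1-a_2|x|^2$ with $a_2>0$, and $\Psi$ grows at most polynomially.*

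*(c) Weights (4c), under the assumptions of (b) and the following ones. The noise is $\Sigma=\sigma I$, and $G$ and $\Omega$ are Lipschitz. The quantity $(x-y)\cdot(F(x)-F(y))/|x-y|^2$ is bounded above, and is at most $-a_3<0$ for large $|x-y|$. Finally, $\varepsilon\operatorname{Lip}(G)\le a_3/2$.*

### 3.2 Optimality and the role of the trajectory length

Fix $0<\lambda<1$ and $0<\varepsilon\le1/2$. Let $\mathcal C$ be the class of finite chains with observable such that

- the unforced and forced transition matrices have Dobrushin coefficient at most $\lambda$;
- $|\Omega|\le1$, $|\Psi|\le2$ and $\langle\Psi\rangle_0=0$.

An estimator is *admissible* if it is a function of $N$ independent records $(\Omega(X_r),\Psi(X_r))_{0\le r\le T}$ and is unbiased for $\mathcal R(t)$ throughout $\mathcal C$. It may be nonlinear and may combine different trajectories. Direct averages, TTCF and $Z_t$ are all admissible.

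The lower bound holds already on a memoryless member of $\mathcal C$. Its state is a pair of signs $(S_r,Y_r)$, and all signs are independent. The $Y_r$ and $S_0$ are fair. The forcing gives $\mathbb E S_r=\varepsilon$ for $r\ge1$, so $\Omega=S$.

**Theorem 2.** *Let $\widehat{\mathcal R}$ be admissible.*

*(i) Suppose $T\le2t$ or $t\ge\lfloor\varepsilon^{-2}\rfloor$. On the memoryless chain with $\Psi=Y+S$, whose response is $\varepsilon$,*

$$
N\operatorname{Var}\widehat{\mathcal R}\ge\varepsilon^2\Lambda/8.
$$

*(ii) Suppose $\widehat{\mathcal R}$ uses $\Omega$ only at time zero. On the memoryless chain with $\Psi=Y$, for every $T\ge t$,*

$$
N\operatorname{Var}\widehat{\mathcal R}\ge\varepsilon^2\min(t,\lfloor\varepsilon^{-1}\rfloor)/3.
$$

The proof is in Appendix B. Together with Theorem 1 and Proposition 1(a), part (i) gives, in its range of $T$,

$$
\inf_{\widehat{\mathcal R}\text{ admissible}}\ \sup_{\mathcal C}\ \operatorname{Var}\widehat{\mathcal R}\ \asymp\ \frac{\varepsilon^2}{N}\log\Big(2+\frac{\min(t,\varepsilon^{-2})}{T-t+1}\Big), \tag{8}
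$$

with constants depending only on $\lambda$. The logarithm arises because the increment at lag $t-u$ can be sampled from only about $D+u$ origins. Part (ii) shows that no unbiased combination of TTCF and direct averages achieves a uniform bound.

For $\Psi=Y$, the direct average has $N\operatorname{Var}=1$. The TTCF estimator $\varepsilon\Omega(X_0)\sum_{k<t}\Psi(X_k)$ has $N\operatorname{Var}=\varepsilon^2t$. The comparison on $\mathcal C$ is as follows.

| Estimator | Trajectory length | Worst-case $N\operatorname{Var}$ |
|---|---|---|
| Direct average | $t$ | order $1$ |
| TTCF | $t$ | at least $\varepsilon^2t$ |
| Any admissible one using only $\Omega(X_0)$ | any | at least of order $\varepsilon^2\min(t,\varepsilon^{-1})$ |
| $Z_t$ | $t$ | order $\varepsilon^2(1+\log\min(t,\varepsilon^{-2}))$, optimal |
| $Z_t$ | $2t$ | order $\varepsilon^2$, optimal |

## 4 Examples

### 4.1 A rotating Ornstein–Uhlenbeck process

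Take $F(x)=\mathbf Ax$, $G=\mathbf f=(1,1)^\top$, $\Sigma=\sigma I$ and $\Psi=x_1$, where

$$
\mathbf A=\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad a<0,\quad b\ge0.
$$

Then $\Omega(x)=2|a|\,\mathbf f\cdot x/\sigma^2$. Put $\nu=\sqrt{a^2+b^2}$ and $\varepsilon'=\varepsilon/\nu$, and assume $\varepsilon\le\min(1,\nu)$.

Integrating (1) gives $\int_0^jX_sds=\mathbf A^{-1}(X_j-X_0-\varepsilon j\mathbf f-\sigma W_j)$. The weight (4c) therefore satisfies

$$
\log w_j=\varepsilon'\,\mathbf v\cdot(\sigma W_j-X_j+X_0)-\frac{4a^2}{\sigma^2}\varepsilon'^2j,\qquad \mathbf v=\frac{2|a|}{\sigma^2}\,\nu\mathbf A^{-\top}\mathbf f.
$$

Since $\nu\mathbf A^{-1}$ is orthogonal, $|\mathbf v|$ does not depend on $b$. The state $X_j$ is Gaussian, with covariance $\sigma^2I/(2|a|)$ and mean of norm at most $2\sqrt2\,\varepsilon'$. Lemma 2 of Appendix C thus gives (H2) with $\varepsilon'$ in place of $\varepsilon$. Hypothesis (H1) holds with $\theta_k=Ce^{ak}$. All constants depend only on $a$ and $\sigma$.

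The response satisfies

$$
\mathcal R(\infty)=\varepsilon(b+|a|)/\nu^2\ge\varepsilon',\qquad|\mathcal R(t)-\mathcal R(\infty)|\le\sqrt2\,\varepsilon'e^{at}.
$$

Theorem 1 involves the forcing only through (H2) and $n$, so we may apply it with $\varepsilon'$. For $T=2t$, $c=0$ and $t\ge2/|a|$ it yields

$$
\operatorname{SNR}[Z_t]\ge C(a,\sigma)\sqrt N,\qquad C(a,\sigma)>0,
$$

uniformly in the forcing, the time and the rotation. In the same range the direct average has SNR of order $\sqrt N\varepsilon/\nu$.

### 4.2 The stochastic Lorenz 96 model

Consider $L$ periodic sites with independent noises,

$$
dx_i=[(x_{i+1}-x_{i-2})x_{i-1}-x_i+F_0+\varepsilon]\,ds+\sigma\,dW^i_s,\qquad\sigma>0.
$$

The quadratic term conserves energy, so $x\cdot F(x)\le(LF_0^2-|x|^2)/2$. Proposition 1(b) applies for every $F_0$, with

$$
w_j=\exp\Big(-\frac\varepsilon\sigma\sum_{i=1}^LW^i_j-\frac{\varepsilon^2L}{2\sigma^2}j\Big).
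$$

For every polynomial observable, including those studied in [1], $Z_t$ is exactly unbiased. With $T=2t$, its root-mean-square error is at most $C\varepsilon/\sqrt N$ for all $t\ge1$ and $0<\varepsilon\le1$. Apart from $\Psi$, only one scalar sum of the noises has to be stored, and no approximation of $\rho_0$ or $\Omega$ enters.

The natural forcing parameter here is $\varepsilon'=\varepsilon\sqrt L/\sigma$. When $\varepsilon'\le1$, (H2) holds for $\varepsilon'$ with a universal constant $K$.

## 5 Conclusions

The $t^{-1/2}$ decay of the SNR found in [1] comes from using a single time origin. Restoring weights remove that decay while keeping the estimator exact at finite forcing. Equation (8) gives the optimal order of the variance, and the Girsanov weights remove the need for the invariant density.

The results have the following limits. As in [1], we assume independent initial samples from $\rho_0$ and disregard time discretisation. The constants are not sharp, and no numerical tests are reported. The lower bound does not cover biased estimators, or estimators with further access to the dynamics. Finally, (H1) uses the randomness of the dynamics, so the corresponding variance bound for deterministic chaos is not proved here.

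## Appendix A. Derivation of the bound on $\operatorname{Var}Z_t$

Put $\phi_r=\Psi(X_r)-\mu$. The following lemma separates the recent increments of the weights from the older ones.

**Lemma 1.** *Let $a_r=\alpha_r+\sum_{j=1}^rb_{r,j}d_j$. The coefficients are deterministic, finitely many are nonzero, and $b_{r,j}=0$ for $j>2\varepsilon^{-2}$. Let $a_r^{(i)}$ be the same expression with the sum restricted to $j\le r-i-1$. Suppose that, for all $i,k\ge0$,*

$$
\sum_r\|a_r^{(i)}\|_4^2\le A^2,\qquad\sum_{r>k}|b_{r,r-k}|\le1.
$$

*Then $\|\sum_ra_r\phi_r\|_2\le2\Theta(A+K\varepsilon)$.*

*Proof.* Write $\phi_r=\sum_{i=0}^r\xi_{r,i}$, where

$$
\xi_{r,i}=\mathbb E[\phi_r|\mathcal F_{r-i}]-\mathbb E[\phi_r|\mathcal F_{r-i-1}]\quad(i<r),\qquad\xi_{r,r}=\mathbb E[\phi_r|\mathcal F_0].
$$

By (H1) and the contractivity of conditional expectation, $\|\xi_{r,i}\|_4\le2\theta_i$.

Fix $i$. The product $a_r^{(i)}\xi_{r,i}$ is $\mathcal F_{r-i}$-measurable. For $r>i$ it has conditional mean zero given $\mathcal F_{r-i-1}$. These products are therefore orthogonal, and Hölder's inequality gives

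$$
\Big\|\sum_{r\ge i}a_r^{(i)}\xi_{r,i}\Big\|_2\le2\theta_iA.
$$

The difference $a_r-a_r^{(i)}$ contains only the lags $r-j=0,\dots,i$, and $\|d_j\|_4\le K\varepsilon$. Hence

$$
\sum_{r\ge i}\big\|(a_r-a_r^{(i)})\xi_{r,i}\big\|_2\le2\theta_i(i+1)K\varepsilon.
$$

Summing both bounds over $i$ proves the lemma. ∎

*Proof of Theorem 1.* It suffices to bound $\|Z\|_2$. Substituting $\psi_r=\phi_r+\mu-c$ in (6) gives $Z=J_1+J_2+J_3+(\mu-c)J_4$, with

$$
J_1=\frac1n\sum_{r=1}^n(\phi_{t-n+r}-\phi_r),\qquad J_2=\frac1n\sum_{r=1}^n(1-w_r)\phi_r,
$$

$$
J_3=\sum_{u=1}^{n-1}\beta_u\sum_{j=1}^{D+u}d_j\phi_{t-u+j},\qquad J_4=\frac1n\sum_{r=1}^n(1-w_r)+\sum_{u=1}^{n-1}\beta_u(1-w_{D+u}).
$$

**The term $J_1$.** It vanishes if $n=t$. Otherwise $n\ge\varepsilon^{-2}/2$. Lemma 1, with deterministic coefficients and $A=n^{-1/2}$, applies to each of its two sums and gives $\|J_1\|_2\le10K\Theta\varepsilon$.

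**The term $J_2$.** Here $a_r=n^{-1}\sum_{j\le r}d_j$, so each lag has total coefficient at most one. By (H2), $\|a_r^{(i)}\|_4\le K\varepsilon/\sqrt n$. Thus $A=K\varepsilon$ and $\|J_2\|_2\le4K\Theta\varepsilon$.

**The term $J_3$.** The lag $t-u$ has total coefficient $\beta_u(D+u)\le1$. For $2-n\le v\le D$, the coefficient of $\phi_{t+v}$ is

$$
a_{t+v}=\sum_{u=u_v}^{n-1}\beta_ud_{u+v},\qquad u_v=\max(1,1-v).
$$

Passing to $a_{t+v}^{(i)}$ only lowers the upper limit of this sum.

Let $x=D+u_v\ge1$. The coefficients $\beta_u$ decrease, and the $l$-th one in the sum is at most $1/\max(x,l)$. By (H2), the sum of the first $l$ increments $d_{u+v}$ has $L^4$ norm at most $K\varepsilon\sqrt l$. Summation by parts gives

$$
\|a_{t+v}^{(i)}\|_4\le K\varepsilon\sum_{l\ge1}\frac{\sqrt l-\sqrt{l-1}}{\max(x,l)}\le K\varepsilon\int_0^\infty\frac{ds}{2\sqrt s\,\max(x,s)}=\frac{2K\varepsilon}{\sqrt x}.
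$$

The $D+1$ values $v\ge0$ have $x=D+1$. The negative values have $x=D+2,\dots,D+n-1$. We may therefore take $A^2=4K^2\varepsilon^2(1+\Lambda)$, and

$$
\|J_3\|_2\le6K\Theta\varepsilon\sqrt{1+\Lambda}.
$$

**The term $J_4$.** By (H2),

$$
\|J_4\|_2\le K\varepsilon\sqrt n+K\varepsilon\sum_{u=1}^{n-1}(D+u)^{-1/2}\le3K\varepsilon\sqrt n.
$$

Relation (5) with $j=1$ gives

$$
|m(k+1)-m(k)|=\big|\mathbb E[d_1(P^k\Psi(X_1)-\mu)]\big|\le K\varepsilon\theta_k.
$$

Since $m(k)\to\mu$, it follows that $|\mu-\langle\Psi\rangle_0|\le K\Theta\varepsilon$. As $\varepsilon\sqrt n\le1$,

$$
\|(\mu-c)J_4\|_2\le3K^2\Theta\varepsilon+3K\varepsilon\sqrt n\,|c-\langle\Psi\rangle_0|.
$$

The terms not involving $c$ add up to at most $23K^2\Theta\varepsilon\sqrt{1+\Lambda}$. Using $1+\Lambda\le3\Lambda$ proves (7). ∎

For the random centring of Section 3.1, the conditional mean of $Z_t$ does not depend on $c$. Its variance is therefore the expected conditional variance. Lemma 1 gives $\|c-\mu\|_2\le2\Theta(n^{-1/2}+K\varepsilon)$, so $\sqrt n\,\|c-\langle\Psi\rangle_0\|_2\le5K\Theta$. Minkowski's inequality in (7), with $\Lambda\ge1/2$, yields the constant 62.

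## Appendix B. The lower bound

We embed the memoryless chain in a one-parameter family inside $\mathcal C$ and apply the Cramér–Rao inequality. Let $p$ be the fair law on $\{-1,1\}$, let $q(s)=(1+\varepsilon s)/2$, and put $H=T+1$.

**A family of chains with hidden memory.** Fix $\Phi:\{-1,1\}^H\to\mathbb R$ with $\mathbb E_p\Phi=0$. A state consists of a word of between $1$ and $H$ signs, together with a sign $Y$. One step proceeds as follows.

1. Draw a letter $S$, from $p$ without forcing and from $q$ with forcing.
2. With probability $1-\lambda$, replace the word by $S$. Otherwise append $S$, deleting the oldest letter if the length exceeds $H$.
3. Draw $Y$ with mean $\tau g$. Here $g=\lambda^{1-H}\Phi(\text{word})$ if the length is $H$, and $g=0$ otherwise.

Take $|\tau|$ small enough that $|\tau g|<1$. The reset in step 2 makes both Dobrushin coefficients at most $\lambda$. The forced transition probability is the unforced one times $1+\varepsilon S$. Hence $\Omega=S$, the newest letter.

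Starting from $\rho_0$ amounts to running the chain from the infinite past, with letters of law $p$ at times $r\le0$ and of law $q$ afterwards. At each time the length is independent of the letters and equals $H$ with probability $\lambda^{H-1}$. In particular $\langle Y\rangle_0=\langle S\rangle_0=0$, so these chains belong to $\mathcal C$ for either choice of $\Psi$.

At $\tau=0$ the records have the law of the memoryless chain. Let $\mathcal S$ denote the recorded letters, whose law does not depend on $\tau$. Given $\mathcal S$, the likelihood of the $Y_r$ is

$$
2^{-H}\,\mathbb E\Big[\prod_{r=0}^T(1+\tau g_ry_r)\,\Big|\,\mathcal S\Big].
$$

The score at $\tau=0$ is $\sum_r\mathbb E[g_r|\mathcal S]Y_r$. The sample space is finite, so the Cramér–Rao inequality applies and gives

$$
N\operatorname{Var}\widehat{\mathcal R}\ge\frac{(\mathbb E g_t)^2}{I},\qquad I=\sum_{r=0}^T\mathbb E\big[\mathbb E[g_r|\mathcal S]^2\big]. \tag{9}
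$$

Below, $\eta$ is a real function on $\{0,\dots,H\}$ with $\eta(0)=0$, and $\eta'_k=\eta(k+1)-\eta(k)$.

**Proof of Theorem 2(i).** Here $\mathcal S=(S_0,\dots,S_T)$. For a word $(s_1,\dots,s_h)$, written oldest first, put $w_j=\prod_{i\le j}(1+\varepsilon s_i)^{-1}$ and $d_j=w_{j-1}-w_j$. With $\kappa=(1-\varepsilon^2)^{-1}$, define

$$
\Phi_h=\eta(h)+\sum_{j=1}^h\eta'_{h-j}\frac{d_j}{\varepsilon^2\kappa^j}.
$$

Under $q^{\otimes h}$ the $d_j$ are martingale differences with $\mathbb E d_j^2=\varepsilon^2\kappa^j$. Therefore

$$
\mathbb E_q\Phi_h=\eta(h),\qquad\mathbb E_q\Phi_h^2=\eta(h)^2+\varepsilon^{-2}\sum_{j=1}^h\kappa^{-j}(\eta'_{h-j})^2.
$$

Now average the oldest letter under $p$. This sends $d_1$ to $-\varepsilon^2\kappa$. For $j\ge2$ it sends $d_j$ to $\kappa$ times the increment $d_{j-1}$ of the shortened word. Consequently,

$$
\sum_{s_1}p(s_1)\Phi_h(s_1,\dots,s_h)=\Phi_{h-1}(s_2,\dots,s_h).
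$$

Choose $\Phi=\Phi_H$. Iterating the last identity shows that

$$
\mathbb E_p\Phi=0,\qquad\mathbb E g_t=\eta(t),\qquad\mathbb E[g_r|\mathcal S]=\Phi_{r+1}(S_0,\dots,S_r).
$$

Only $S_0$ has law $p$ in the last expression, and $p\le2q$. Summing the geometric series in $\kappa^{-1}$ gives

$$
I\le2\sum_{h=1}^H\eta(h)^2+\frac2{\varepsilon^2}\sum_{k=0}^T(\eta'_k)^2\omega_k,\qquad\omega_k=\min(H-k,\varepsilon^{-2}). \tag{10}
$$

Set $\eta(h)=0$ for $h\le t-n$, and $\eta'_{t-u}=1/(D+u)$ for $1\le u\le n$. Then

$$
\eta(t)=\Lambda,\qquad\sum_{h\le t}\eta(h)=\sum_{u=1}^n\frac u{D+u}\le n.
$$

We continue $\eta$ beyond $t$ in one of two ways.

- If $T-t\le n$, keep $\eta$ constant after $t$. Then $\sum_{h>t}\eta(h)=(D+1)\Lambda\le n$, and $\omega_{t-u}\le D+u+1\le2(D+u)$.
- If $T-t>n$, the assumption in (i) forces $D=n=\lfloor\varepsilon^{-2}\rfloor$. Put $\eta(t+u)=\eta(t-u)$ for $u\le n$, and zero afterwards. Then $\sum_{h>t}\eta(h)\le n$, and every $\omega_k$ is at most $D+1$.

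In both cases $0\le\eta\le\Lambda$, and

$$
\sum_h\eta(h)^2\le2n\Lambda\le2\Lambda\varepsilon^{-2},\qquad\sum_k(\eta'_k)^2\omega_k\le2\Lambda.
$$

Thus (10) gives $I\le8\Lambda\varepsilon^{-2}$, and (9) proves (i). ∎

**Proof of Theorem 2(ii).** Now $\mathcal S=S_0$. Choose $\Phi=\varepsilon^{-1}\sum_{k=0}^T\eta'_ks_{H-k}$. Then $\mathbb E[g_r|S_0]=\eta(r)+\eta'_rS_0/\varepsilon$, so $\mathbb E g_t=\eta(t)$ and

$$
I=\sum_{r=0}^T\big(\eta(r)^2+\varepsilon^{-2}(\eta'_r)^2\big).
$$

Take $\ell=\min(t,\lfloor\varepsilon^{-1}\rfloor)$ and $\eta(h)=\max(0,1-|h-t|/\ell)$. Then $\eta(t)=1$ and $I\le\ell+2/(\varepsilon^2\ell)\le3/(\varepsilon^2\ell)$. Apply (9). ∎

## Appendix C. Restoring weights for Markov chains and diffusions

We prove Proposition 1, starting with a criterion for (H2).

**Lemma 2.** *Suppose $\log w_j=\varepsilon(M_j+U_j-U_0)+B_j$, where $M$ is a martingale and $M_0=B_0=0$. Suppose that, for all $j$ and all real $s$,*

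$$
\mathbb E[e^{s(M_j-M_{j-1})}|\mathcal F_{j-1}]\le e^{K_0s^2},\qquad\mathbb E e^{32|U_j|}\le K_0,\qquad|B_j-B_{j-1}|\le K_0\varepsilon^2.
$$

*Then (H2) holds with $K$ depending only on $K_0$.*

*Proof.* For $j\le2\varepsilon^{-2}$, Hölder's inequality gives

$$
\mathbb E w_j^8\le e^{16K_0}\big(\mathbb E e^{16\varepsilon M_j}\big)^{1/2}K_0^{1/2}\le e^{272K_0}K_0^{1/2}.
$$

For $i<j\le2\varepsilon^{-2}$, the sub-Gaussian bound on $M$ gives $\|M_j-M_i\|_8\le C\sqrt{j-i}$. Also $\|U_j-U_i\|_8\le C$ and $|B_j-B_i|\le\sqrt2K_0\varepsilon\sqrt{j-i}$. Hence $\|\log w_j-\log w_i\|_8\le C\varepsilon\sqrt{j-i}$. Conclude from $|w_j-w_i|\le(w_j+w_i)|\log w_j-\log w_i|$ and Hölder's inequality. ∎

### C.1 Markov chains

By induction on $j$,

$$
\mathbb E[w_jf(X_j)]=(\rho_0P)\Big(\frac f{1+\varepsilon\Omega}\Big)=\rho_0(f).
$$

Let $\rho_\varepsilon$ be the forced invariant law. Dobrushin contraction gives (H1) with $\mu=\rho_\varepsilon(\Psi)$ and $\theta_k=2\lambda^k\max|\Psi|$. Since $\rho_0(\Omega)=0$ and $\|\rho_0P-\rho_0\|_{\rm TV}\le\varepsilon/2$, it also gives $|\rho_\varepsilon(\Omega)|\le\varepsilon/(1-\lambda)$.

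The function $\chi=\sum_{k\ge0}(P^k\Omega-\rho_\varepsilon(\Omega))$ is bounded by $2/(1-\lambda)$, and

$$
\sum_{i=1}^j\Omega(X_i)=\sum_{i=1}^j\big(\chi(X_i)-P\chi(X_{i-1})\big)+P\chi(X_0)-P\chi(X_j)+j\rho_\varepsilon(\Omega).
$$

The first sum on the right is a martingale with bounded increments. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$, Hoeffding's lemma and Lemma 2 give (H2). This proves (a).

### C.2 Girsanov weights

The function $h$ is bounded. By Girsanov's theorem, weighting by (4b) turns (1) into the unforced equation on $[0,j]$, which gives (3). Lemma 2 applies with $U=0$.

For (H1), choose $V=(1+|x|^2)^l$ with $l\ge1$ and $|\Psi|\le CV$. The generator maps $V$ to a function at most $C-\gamma V$, with $\gamma>0$, uniformly for $\varepsilon\in[0,1]$. The same holds for each power of $V$. In particular, $\sup_j\mathbb E V(X_j)^4\le C$.

The transition density is positive and continuous, so a minorisation holds on every sublevel set of $V$. Under these two conditions, Harris's theorem [15] states that the powers of $P$ contract signed measures $\zeta$ of total mass zero geometrically in the norm $\int V\,d|\zeta|$.

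To obtain uniformity, apply Girsanov's theorem between two forcings $\varepsilon,\tilde\varepsilon$. The Cauchy–Schwarz inequality shows that their transition operators differ by at most $C|\varepsilon-\tilde\varepsilon|$ in the corresponding operator norm. A power of $P$ that contracts by $1/4$ at one forcing therefore contracts by $1/2$ nearby. Compactness of $[0,1]$ gives constants $C$ and $\lambda_1<1$ such that, for $|f|\le V$,

$$
|P^kf-\rho_\varepsilon(f)|\le C\lambda_1^kV,\qquad|\rho_\varepsilon(f)-\rho_0(f)|\le C\varepsilon. \tag{11}
$$

The second bound follows by summing $(\rho_0P-\rho_0)P^k$ over $k$. The first gives (H1), proving (b).

### C.3 Weights built from the dissipation function

Hypothesis (H1) was proved in C.2. Dissipativity gives $\sup_s\mathbb E e^{\gamma|X_s|^2}\le C$ for some $\gamma>0$. By Jensen's inequality, $\int_0^s|\Omega(X_u)|du$ then has all exponential moments. This justifies the interchanges of integrals below.

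We use the following consequence of Eberle's theorem [16]. Suppose a diffusion with noise $\sigma I$ has a locally Lipschitz drift satisfying the two one-sided bounds in (c). Then

$$
\operatorname{Lip}(P_sf)\le Ce^{-\gamma s}\operatorname{Lip}(f),
$$

with constants depending only on those bounds and on $\sigma$. This applies uniformly to $F+\varepsilon G$.

For smooth compactly supported $f$, apply Itô's formula to $P_{s-u}f$ along the stationary unforced process. It gives

$$
\rho_0(P_sf)-\rho_0(f)=\varepsilon\int_0^s\rho_0(G\cdot\nabla P_uf)\,du.
$$

Integration by parts yields (2). This is an identity between finite measures, so it extends to every $f$ for which its terms are absolutely integrable. Taking $f=1$ shows that $\rho_0(\Omega)=0$.

**The restoring property.** This is a case of the identity in [12]; we derive it from (2). Let $Q_sf(x)=\mathbb E_x[w_sf(X_s)]$. From $w_s=1-\varepsilon\int_0^s\Omega(X_v)(w_s/w_v)\,dv$ we get

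$$
Q_sf=P_sf-\varepsilon\int_0^sP_v(\Omega Q_{s-v}f)\,dv. \tag{12}
$$

Integrate against $\rho_0$ and use (2) in both terms:

$$
\rho_0(Q_sf)-\rho_0(f)=\varepsilon\int_0^s\rho_0\big(\Omega(P_u-Q_u)f\big)\,du-\varepsilon^2\iint_{\substack{u,v\ge0\\u+v\le s}}\rho_0\big(\Omega P_u(\Omega Q_vf)\big)\,du\,dv.
$$

Substituting (12) for $P_u-Q_u$ shows that the two terms cancel. This proves (3).

**Hypothesis (H2).** The function $\chi=\int_0^\infty(P_s\Omega-\rho_\varepsilon(\Omega))\,ds$ satisfies $|\nabla\chi|\le C$ and $|\chi(x)|\le C(1+|x|)$, uniformly in $\varepsilon$. By elliptic regularity it is a classical solution of the Poisson equation. Itô's formula gives

$$
\log w_j=\varepsilon\Big(-\sigma\int_0^j\nabla\chi(X_s)\cdot dW_s+\chi(X_j)-\chi(X_0)\Big)-\varepsilon j\rho_\varepsilon(\Omega).
$$

By (11), $|\rho_\varepsilon(\Omega)|\le C\varepsilon$. Lemma 2 now proves (c). ∎
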